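\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumpA}{Assumption A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\veps}{\varepsilon}
\newcommand{\per}{\mathrm{per}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Cauchy-Born rule for large fields and ground states]
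{Cauchy-Born rule for large fields and for ground states in the
spin-polarized Thomas-Fermi-Dirac-von~Weizs\"acker model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a crystal in a collinear magnetic field within the
spin-polarized Thomas-Fermi-Dirac-von~Weizs\"acker model. E and Lu
constructed critical points obeying the Cauchy-Born rule for small
smooth fields. We prove the rule pointwise, for local minimizers, on
the whole interval of linearly stable field strengths, and compute the
gradient correction to the energy. For ground states we give a
necessary and sufficient condition for the Cauchy-Born estimate. For
small fields this condition reduces to the validity of the rule in
constant fields. It does not follow from linear stability, even when
the unit cell minimizer is unique.
\end{abstract}

\maketitle

\section{Introduction}

A Cauchy-Born rule asserts that a crystal subject to slowly varying
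data looks, near each point, like the periodic crystal obtained by
freezing the data there. E and Lu \cite{EL} proved such a rule for the
spin-polarized Thomas-Fermi-Dirac-von~Weizs\"acker (TFDW) model. They
start from a linearly stable minimizer of the unit cell problem. For a
smooth magnetic field $H(\veps x)$ of sufficiently small amplitude,
they find a critical point within $O(\veps)$ of the Cauchy-Born
approximation in a volume-averaged $H^2$ norm. This leaves open how
large the field may be. Since the energy is not convex, it also leaves
open whether the ground state obeys the rule.

We address both questions. Theorem~\ref{thm:local} removes the
smallness and smoothness assumptions on the field, gives a pointwise
error bound, and shows that the solution is a local minimizer. One
would like to add that it is the ground state, but this is false in
general (Proposition~\ref{prop:counter}). Theorem~\ref{thm:ground}
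identifies the exact condition under which ground states satisfy the
Cauchy-Born estimate. Theorem~\ref{thm:iff} shows that, in the setting
of \cite{EL}, the Cauchy-Born solution is the ground state for all
small fields if and only if it is so for all small constant fields.
Theorem~\ref{thm:energy} gives the continuum limit of the ground state
energy with no stability assumption.

Without the Dirac term and without spin the model is convex. Its
thermodynamic limit \cite{CLL}, Cauchy-Born limit \cite{BLL} and
exponential locality \cite{NO} are known, and our estimates have the
form of those of Nazar and Ortner \cite{NO}. The survey \cite{GLO}
notes the lack of a comparable theory for TFDW. For spinless TFDW
without a field, Ricaud \cite{Ri} proved that the cell minimizer
minimizes on all supercells when the Dirac constant is small, and that
symmetry is broken when it is large. For validity and failure of the
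rule for global minimizers of spring lattices, see \cite{FT}.

Several tools are borrowed. The a priori bounds adapt arguments from
\cite{So,CLL,NO}. Cutting and pasting the electric field follows the
idea of Alberti, Choksi and Otto \cite{ACO}. We also use exponential
weights \cite{CT}, hole filling \cite{Wi}, and penalized minimizers in
the spirit of \cite{AFM}. The link between quadratic growth and
Lipschitz response to linear perturbations is familiar in optimization
\cite{DL}. Here the perturbation couples only to the spin density, so
an additional argument is needed.

Throughout, $\LL\subset\RR^3$ is a lattice with fundamental
parallelepiped $\Gamma$ and reciprocal lattice $\LL^*$. The spaces
$L^2_n$ and $H^k_n$ consist of $n\LL$-periodic scalar or vector
functions. Unmarked integrals, the $L^2$ norm $\|\cdot\|$ and the norm
$\|\cdot\|_{H^1}$ are taken over $n\Gamma$ and are not divided by the
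volume. We also write
\begin{gather*}
 \|g\|_{H^k_\unif}=\sup_x\|g\|_{H^k(B_1(x))},\qquad
 \|g\|_{x,\gamma}^2=\int_{\RR^3}e^{-\gamma|x-y|}|g(y)|^2\,dy,\\
 [g]=\sup_{|x-y|\le1}|g(x)-g(y)|.
\end{gather*}
Positive constants $c,C$, and those implied by $\lesssim$, may depend
on the crystal and on the fixed data of a statement, but never on $n$
or $x$. Standard elliptic estimates and Harnack's inequality \cite{GT}
are used freely.

\section{Spin-polarized Thomas-Fermi-Dirac-von~Weizs\"acker model}

As in \cite{EL}, the background charge $\rho_b$ is a smooth
$\LL$-periodic function with $\int_\Gamma\rho_b=Z>0$. A \emph{field}
is a bounded measurable $n\LL$-periodic function $h$. For
$\nu=(\nu_+,\nu_-)\in H^1_n$ put $\rho=|\nu|^2$ and
$m=\nu_+^2-\nu_-^2$. Primes and indices on $\nu$ carry over to $\rho$
and $m$. We call $\nu$ \emph{admissible} if $\nu_\pm\ge0$ and
$\int\rho=n^3Z$. With $f(r)=r^{5/3}-r^{4/3}$ and $F(t)=f(t^2)$, the
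energy is
\begin{equation}\label{eq:I}
 I^h_n(\nu)=\int\Bigl(|\nabla\nu|^2+F(\nu_+)+F(\nu_-)-hm\Bigr)
 +\tfrac12D(\rho-\rho_b).
\end{equation}
Here $D(\sigma)=4\pi\int\sigma(-\Delta)^{-1}\sigma$ for $\sigma$ of
mean zero. Equivalently,
\begin{equation}\label{eq:dual}
 \tfrac12D(\sigma)=\min\{2\pi\|p\|^2: p\in L^2_n,\ \dv p=\sigma\},
\end{equation}
and the minimum is attained when $p$ is a gradient. Note that
$F\in C^{2,2/3}_{\mathrm{loc}}(\RR)$ and $F''\ge-1$.

The Euler-Lagrange equations for $u=(\nu_+,\nu_-,V)$, with the
multiplier included in $V$, are
\begin{equation}\label{eq:EL}
 \cF(u,h):=\begin{pmatrix}
 -\Delta\nu_++(f'(\nu_+^2)+V-h)\nu_+\\
 -\Delta\nu_-+(f'(\nu_-^2)+V+h)\nu_-\\
 \frac1{8\pi}\Delta V+\frac12(\rho-\rho_b)
 \end{pmatrix}=0.
\end{equation}
A \emph{solution} is a zero $u\in H^2_n$ of $\cF(\cdot,h)$ with
$\nu_\pm\ge0$. By Harnack's inequality each of $\nu_\pm$ is positive or
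identically zero. We call $u$ \emph{positive} if both are positive. A
\emph{cell solution} is an $\LL$-periodic solution for a constant field
$s$, and such a solution is smooth. A \emph{ground state} is an
admissible minimizer of $I^h_n$, which we identify with the
corresponding solution. Ground states exist by the direct method.

\begin{lemma}\label{lem:apriori}
Let $u$ be a solution of \eqref{eq:EL}, where $V\mp h$ may be replaced
by $V-h_\pm$ with any two fields satisfying $|h_\pm|\le\Lambda$. Then,
with constants depending only on the crystal and $\Lambda$,
\begin{equation}\label{eq:apriori}
 |u|+|\nabla u|+|\nabla^2V|\le C,\qquad \rho\ge c.
\end{equation}
\end{lemma}

\begin{proof}
Put $q_\pm=f'(\nu_\pm^2)+V-h_\pm$. One component of $\nu$ is positive,
so the corresponding operator $-\Delta+q_\pm$ is nonnegative on
$C_c^\infty(\RR^3)$. Test it with translates of a radial
$\zeta\in C_c^\infty(B_1)$ with $\int_{\RR^3}\zeta^2=1$. Jensen's
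inequality gives
\[
 \zeta^2*V\ge-C-\tfrac53(\zeta^2*\rho)^{2/3}.
\]
At a minimum point of $\zeta^2*V$ the Poisson equation gives
$\zeta^2*\rho\le\|\rho_b\|_\infty$. Hence $\zeta^2*V\ge-C$ everywhere.
Since $\Delta V\le C$, the mean value inequality yields $V\ge-C$.
Therefore $q_\pm>0$ where $\nu_\pm$ exceeds some constant $C_1$, and
testing with $(\nu_\pm-C_1)^+$ gives $\nu_\pm\le C_1$.

Let $\bar\rho=Z/|\Gamma|$ and let $V_b$ be an $\LL$-periodic solution
of $-\Delta V_b=4\pi(\rho_b-\bar\rho)$. We have
$\Delta\rho\ge2\sum_\pm q_\pm\nu_\pm^2\ge2(V-C)\rho$. Thus
$U=V+V_b+\rho$ satisfies
\[
 -\Delta U\le(C-2V)\rho-4\pi\bar\rho .
\]
The right side is negative where $U$ exceeds some constant $C_2$.
Testing with $(U-C_2)^+$ gives $U\le C_2$, so $V$ is bounded. Elliptic
estimates now give the first part of \eqref{eq:apriori}. Together with
Harnack's inequality they also give $|\nabla\nu_\pm|\le C\nu_\pm$.

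Finally, test $-\Delta(V+V_b)=4\pi(\rho-\bar\rho)$ with
$\zeta^2((\cdot-x)/\ell)$ to get
$\sup_{B_\ell(x)}\rho\ge\bar\rho-C\ell^{-2}$. Fixing a large $\ell$ and
using $|\nabla\log\rho|\le C$ gives $\rho(x)\ge c$.
\end{proof}

Let $u$ be a solution and let $\nu'=\nu+\omega$ be admissible.
Expanding the Coulomb term and using \eqref{eq:EL} gives
\begin{equation}\label{eq:rel}
 I^h_n(\nu')-I^h_n(\nu)=G_+(\omega_+)+G_-(\omega_-)+\tfrac12D(\rho'-\rho),
\end{equation}
where
\[
 G_\pm(g)=\int|\nabla g|^2+(V\mp h)g^2+F(\nu_\pm+g)-F(\nu_\pm)-F'(\nu_\pm)g .
\]
Since $F''\ge-1$,
\begin{equation}\label{eq:garding}
 G_\pm(g)\ge\|\nabla g\|^2-C\|g\|^2 .
\end{equation}
For a positive component write $r=\nu_\pm^2$ and $\nu'_\pm=a\nu_\pm$.
Integration by parts gives
\begin{equation}\label{eq:gsr}
 G_\pm(\omega_\pm)=\int r\bigl(|\nabla a|^2+b(r,a)\bigr),
\end{equation}
where $r\,b(r,a)=f(ra^2)-f(r)-f'(r)r(a^2-1)$. Explicitly,
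\begin{equation}\label{eq:b}
\begin{gathered}
 b(r,a)=r^{1/3}\bigl((r^{1/3}-\tfrac12)\phi(a)+\psi(a)\bigr),\\
 \phi(a)=a^{10/3}-\tfrac53a^2+\tfrac23,\qquad
 \psi(a)=\tfrac12a^2(a^{2/3}-1)^2 .
\end{gathered}
\end{equation}
Both $\phi$ and $\psi$ have a nondegenerate double zero at $a=1$, and
$\phi(a)\ge c(a-1)^2$ for $a\ge0$.

\section{Stability analysis}

\subsection{Linear and global stability}

The linearization of $\cF$ is $\cL=-\sK\Delta+\cM(u,h)$, where
$\sK=\operatorname{diag}(1,1,-\frac1{8\pi})$ and
\[
 \cM(u,h)=\begin{pmatrix}
 \frac12F''(\nu_+)+V-h&0&\nu_+\\
 0&\frac12F''(\nu_-)+V+h&\nu_-\\
 \nu_+&\nu_-&0\end{pmatrix}.
\]
A cell solution $u$ for the field $s$ is \emph{stable} if $\cL$ has an
inverse on $L^2_n$ whose norm is bounded independently of $n$. It is
\emph{globally stable} if there is $c>0$ such that
\begin{equation}\label{eq:global}
 I^s_n(\nu')-I^s_n(\nu)\ge c\|\nu'-\nu\|^2
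 \quad\text{for all $n$ and all admissible }\nu'\in H^1_n .
\end{equation}

\begin{assumpA}
$u_\per$ is a stable ground state of $I^0_1$.
\end{assumpA}

This is the hypothesis of \cite{EL}, except that we do not require
$u_\per$ to be positive.

By \eqref{eq:rel}, the second variation at a solution is
\[
 Q(\omega)=\sum_\pm\int|\nabla\omega_\pm|^2
 +\bigl(\tfrac12F''(\nu_\pm)+V\mp h\bigr)\omega_\pm^2
 \;+\;2D(\nu\cdot\omega),\qquad\int\nu\cdot\omega=0 .
\]
Let $\lambda_n=\lambda_n(u,h)$ be its minimum over such
$\omega\in H^1_n$ with $\|\omega\|=1$. For fixed $n$ it is continuous
in $(u,h)\in L^\infty$. A minimizer satisfies
\begin{equation}\label{eq:eig}
 \cL(\omega,W)=\lambda_n(\omega,0)
\end{equation}
for some $W$, whose mean is the multiplier of the constraint.

\begin{prop}\label{prop:coercive}
A cell solution satisfies $\inf_n\lambda_n>0$ if and only if it is
stable and $\lambda_1\ge0$. In particular, global stability implies
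stability.
\end{prop}

\begin{proof}
For $\xi\in\RR^3/\LL^*$ let $\cL_\xi$ denote $\cL$ acting on functions
$v$ for which $e^{-i\xi\cdot x}v$ is $\LL$-periodic. These operators
have compact resolvent, and their eigenvalues are continuous in $\xi$.
By the Bloch decomposition \cite{RS}, stability is equivalent to the
injectivity of every $\cL_\xi$, and also to the bounded invertibility
of $\cL$ on $L^2(\RR^3)$.

Let $\lambda(\xi)$ be the minimum of $Q$ on the unit sphere of the
fiber $\xi$, the constraint being present only for $\xi=0$. Then
$\lambda_n=\min_{\xi\in\LL^*/n}\lambda(\xi)$, the function $\lambda$ is
continuous away from $0$, and \eqref{eq:eig} holds in each fiber.
Moreover $\liminf_{\xi\to0}\lambda(\xi)\ge\lambda(0)$. Indeed,
normalized functions with bounded $Q$ are bounded in $H^1(\Gamma)$.
Their Coulomb term is at least
$c|\xi|^{-2}|\int_\Gamma e^{-i\xi\cdot x}\nu\cdot\omega|^2$, so their
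weak limits satisfy the constraint.

If $\inf_n\lambda_n>0$, then $\lambda(\xi)>0$ for all $\xi$. An element
$(\omega,W)$ of the kernel of $\cL_\xi$ has $Q(\omega)=0$. Hence
$\omega=0$, and then $W\nu=0$, so $W=0$.

Conversely, stability and \eqref{eq:eig} give $|\lambda(\xi)|\ge c$ for
all $\xi$. If $\lambda(0)\ge0$, then $\lambda\ge c$ near $0$, and
therefore on the whole punctured torus, which is connected.

The last assertion follows by taking the second variation in
\eqref{eq:global}.
\end{proof}

\subsection{Examples of stability and instability}

\begin{prop}\label{prop:dense}
\textup{(a)} A cell solution with $\min\nu_\pm^2>1/8$ is globally
stable.

\textup{(b)} Given any crystal and $t_0<\frac56(Z/|\Gamma|)^{2/3}$,
consider the compressed background $\ell^{-3}\rho_b(\cdot/\ell)$ on the
lattice $\ell\LL$. If $\ell$ is small enough, then for all
$|s|\le t_0\ell^{-2}$ the ground state on the unit cell is unique and
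globally stable.
\end{prop}

\begin{proof}
Part (a) follows from \eqref{eq:rel}, \eqref{eq:gsr} and \eqref{eq:b}.
For (b), substitute $\ell^{-3/2}\nu(\cdot/\ell)$ into the cell energy
and multiply by $\ell^2$. The result is
\[
 \int_\Gamma\Bigl(|\nabla\nu|^2+\sum_\pm\nu_\pm^{10/3}-\ell^2s\,m\Bigr)
 +\ell\Bigl(\tfrac12D(\rho-\rho_b)-\sum_\pm\int_\Gamma\nu_\pm^{8/3}\Bigr).
\]
Let $\ell\to0$ and $\ell^2s\to t\in[-t_0,t_0]$. Minimizers are bounded
in $H^1$, hence in $H^2$ by their equations. Along subsequences they
converge uniformly to a minimizer of the limit functional. By Jensen's
inequality that minimizer is constant. Both of its components are
positive, because $2|t|<\frac53(Z/|\Gamma|)^{2/3}$. Thus the unscaled
densities are at least $c\ell^{-3}$, and (a) applies.
\end{proof}

For instance, unpolarized jellium with $\rho_b>1/4$ is globally stable.
The next example shows that global stability is a real restriction. Its
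mechanism is phase separation within thin layers.

\begin{prop}\label{prop:counter}
There is a crystal with $Z=1$ for which $I^0_1$ has a unique ground
state $u_\per$, this state is positive and stable, and yet
$\min I^0_n<I^0_n(\nu_\per)$ for some $n$.
\end{prop}

\begin{proof}
\emph{Construction.} Let $\mathbf1=(1,1)$ and
$\Omega=\{t\in[0,\infty)^2:\bigl||t|-\sqrt2\bigr|\le\frac14\}$. The only
zero of $\psi(t_+)+\psi(t_-)$ in $\Omega$ is $\mathbf1$. We can
therefore fix $\vartheta\in(0,\frac12)$ so small that
$\Phi=\psi-\vartheta\phi$ satisfies
\begin{equation}\label{eq:Phi}
 \Phi(t_+)+\Phi(t_-)\ge c|t-\mathbf1|^2\qquad(t\in\Omega).
\end{equation}
Note that $\Phi(0)<0=\Phi(1)=\Phi'(1)$.

Define $r_*$ by $r_*^{1/3}\sqrt{4/5}=\frac12-\vartheta$. For a large
integer $N$ put $\LL=N^{-1}\ZZ\times N^{-1}\ZZ\times N^5\ZZ$ and
\begin{gather*}
 r(x)=r_*\sum_{j\in\ZZ}\exp\bigl(-\pi(2r_*N)^2(x_3-jN^2)^2\bigr),
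 \qquad\varphi=\sqrt r,\\
 V=\Delta\varphi/\varphi-f'(r),\qquad\rho_b=2r+\Delta V/4\pi .
\end{gather*}
Then $u_\per=(\varphi,\varphi,V)$ is a positive cell solution for
$s=0$. The integral of $r$ over one period in $x_3$ is $\kappa=1/(2N)$,
so $Z=2N^{-2}N^3\kappa=1$.

Up to a shift, $\Gamma$ is the union of $N^3$ translates of
$K=[0,\frac1N]^2\times[-\frac{N^2}2,\frac{N^2}2]$. Write
$\av g=\int_Kgr/\int_Kr$. As $N\to\infty$ we have
$\av{r^\alpha}\to r_*^\alpha(1+\alpha)^{-1/2}$ for $\alpha>0$. By
\eqref{eq:b}, $\Phi_N(t):=\av{b(r,t)}$ is a linear combination of
$\phi$ and $\psi$ that converges to $\beta\Phi$, where
$\beta=r_*^{1/3}\sqrt{3/4}$. So $\Phi_N$ also satisfies \eqref{eq:Phi}
for large $N$. Constants below are independent of $N$.

\emph{The unit cell.} Let $\nu'=\varphi a$, with $a=(a_+,a_-)$, be
admissible on $\Gamma$. Let $p$ be optimal in \eqref{eq:dual} for
$\sigma=r(|a|^2-2)$. The contribution of $K$ to \eqref{eq:rel}, in the
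form \eqref{eq:gsr} and divided by $\int_Kr$, is
\[
 Y=\av{|\nabla a|^2}+\sum_\pm\av{b(r,a_\pm)}
 +\frac{2\pi N^2}\kappa\int_K|p|^2 .
\]
Put $\bar a=\av a$, $y^2=\av{|a-\bar a|^2}$ and $z=|\bar a-\mathbf1|$.
We claim that $Y\ge c(y^2+z^2)$.

A Gaussian of variance $v$ restricted to an interval has Poincar\'e
constant at most $v$ \cite{BL}. On $K$ the weight $r$ is within a
factor $3$ of its term $j=0$, and the other two sides have length
$1/N$. Hence $\av{|\nabla a|^2}\ge cN^2y^2$.

Let $\bar p(x_3)$ be the average of $p_3$ over $(x_1,x_2)$, and let
$\iota_t$ be the indicator function of $\{|x_3|<t\}$. Then
\[
 \bar p(t)-\bar p(-t)=\kappa q(t),\qquad q(t)=\av{\iota_t(|a|^2-2)}.
\]
Choose $t\in[N^2/4,N^2/2]$ minimizing $|q|$. The last term of $Y$ is at
least $cN^2\kappa q^2\ge cNq^2$. Since $\av{\iota_t}\ge\frac12$,
\[
 |q|\ge\bigl|\av{\iota_t|a|^2}^{1/2}-\av{2\iota_t}^{1/2}\bigr|
 \ge2^{-1/2}\bigl||\bar a|-\sqrt2\bigr|-y .
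\]
We also have $\partial_a^2b=F''(\sqrt r\,a)-2f'(r)\ge-C$, and
$b=\partial_ab=0$ at $a=1$.

If $\bar a\notin\Omega$, then
$z\lesssim\bigl||\bar a|-\sqrt2\bigr|\lesssim|q|+y$. Using
$b\ge-C(a-1)^2$ we get $Y\ge(cN-C)(y^2+z^2)$. If $\bar a\in\Omega$,
then $|\partial_ab(r,\bar a_\pm)|\lesssim z$. Expanding $b$ about
$\bar a_\pm$ and using \eqref{eq:Phi} gives
\[
 Y\ge cN^2y^2+cz^2-Cyz-Cy^2 .
\]
In both cases the claim holds for large $N$.

Summing over the translates of $K$ proves \eqref{eq:global} for $n=1$.
So $u_\per$ is the unique ground state of $I^0_1$, and $\lambda_1>0$.
Evaluating $Q$ on pairs $(g,-g)$ shows that
$-\Delta+\frac12F''(\varphi)+V\ge\lambda_1$ on $L^2_1$. The lowest
eigenfunction of this operator is positive, so it is also the lowest on
every $L^2_n$. As $D\ge0$, we obtain $\lambda_n\ge\lambda_1$. Thus
$u_\per$ is stable by Proposition~\ref{prop:coercive}.

\emph{A supercell.} Consider a periodic step function equal to $0$ on a
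small fraction $\tau$ of its period and to $(1-\tau)^{-1/2}$ on the
rest. Its mean square is $1$, and the mean of $\Phi$ on it is
$\tau\Phi(0)+O(\tau^2)<0$. By smoothing, normalizing and dilating, we
obtain a smooth $a(x_1)\ge0$ of integer period $T$, independent of $N$,
such that $a^2$ has mean $1$ and $|\nabla a|^2+\beta\Phi(a)$ has
negative mean.

Take $n=NT$ and $\nu'=(\varphi,a\varphi)$. For large $N$, the term
\eqref{eq:gsr} is at most $-c\kappa N^{-2}$ per unit volume. The
normalized Fourier coefficients of $r$ are bounded by $\kappa N^{-2}$.
So the Coulomb term per unit volume is at most
\[
 C\kappa^2N^{-4}\sum_{k\in2\pi N^{-2}\ZZ}\frac1{(2\pi/T)^2+k^2}
 \le C\kappa^2N^{-2}.
\]
Since $\kappa\to0$, the difference \eqref{eq:rel} is negative for large
$N$.
\end{proof}

\section{Cauchy-Born rule}

\begin{theorem}\label{thm:branch}
Under Assumption A there are a maximal open interval $J\ni0$ and a
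unique continuous family $u_s=(\nu_s,V_s)\in H^2_1$, $s\in J$, of stable
cell solutions with $u_0=u_\per$. It is smooth in $(s,x)$. Each of
$\nu_{s,\pm}$ is positive for all $s$ or zero for all $s$, and
$\lambda_n(u_s,s)>0$ for all $n$ and $s$.
\end{theorem}

\begin{proof}
The map $\cF:H^2_1\times\RR\to L^2_1$ is $C^1$, and stability persists
under uniformly small changes of $\cM$. The implicit function theorem
gives a unique maximal branch of stable zeros.

The equation is invariant under a change of sign of one component of
$\nu$. By local uniqueness, the set of $s$ for which a given component
vanishes identically is open, and it is also closed. If this set is
empty, the set of $s$ for which the component is positive is open, and
it is closed by Harnack's inequality. After discarding a vanishing
component, the system is smooth near the branch, which gives smoothness
in $(s,x)$.

Finally, $\lambda_n\ne0$ on $J$ by \eqref{eq:eig}, and $\lambda_n>0$ at
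$s=0$ by Proposition~\ref{prop:coercive}.
\end{proof}

Write $\cL_s$ for the linearization at $u_s$, and
$\dot u_s=\partial_su_s$. The Cauchy-Born approximation for a field $h$
with values in $J$, and the Cauchy-Born energy density, are
\[
 u^\CB(x)=u_{h(x)}(x),\qquad E_\CB(s)=|\Gamma|^{-1}I^s_1(\nu_s).
\]
The next order of the energy involves the symmetric matrix
\begin{equation}\label{eq:A}
 A_{ij}(s)=\frac1{|\Gamma|}\int_\Gamma
 \delta_{ij}\,\dot u_s\cdot\sK\dot u_s
 -4\,\sK\partial_i\dot u_s\cdot\cL_s^{-1}\sK\partial_j\dot u_s .
\end{equation}

\section{Main results}

The first result covers the whole stable interval.

\begin{theorem}\label{thm:local}
Under Assumption A, let $J'\subset J$ be any compact interval. There
are $\eta,\delta,\gamma,c,C>0$ such that the following hold for every
$n\ge1$ and every field $h$ with values in $J'$ and $[h]\le\eta$.
\begin{itemize}
\item[(a)] There is exactly one solution $u^h\in H^2_n$ with
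$\|u^h-u^\CB\|_\infty\le\delta$.
\item[(b)] For all $x\in\RR^3$ and $s\in J'$,
\[
 \|u^h-u_s\|_{H^2(B_1(x))}\le C\|h-s\|_{x,\gamma}.
\]
In particular, $\|u^h-u^\CB\|_\infty\le C[h]$.
\item[(c)] If $\nu'$ is admissible and $\|\nu'-\nu^h\|_\infty\le\delta$,
then
\[
 I^h_n(\nu')-I^h_n(\nu^h)\ge c\|\nu'-\nu^h\|_{H^1}^2 .
\]
\item[(d)] Let $h(x)=H(\veps x)$, where $\veps=1/n$ and $H$ is smooth
and $\LL$-periodic. Then $\|u^h-u^\CB\|_{H^2_\unif}=O(\veps)$ and
\[
 \veps^3I^h_n(\nu^h)=\int_\Gamma\Bigl(E_\CB(H)
 +\veps^2\,\nabla H\cdot A(H)\nabla H\Bigr)+O(\veps^3),
\]
with constants depending on $H$. If $m_\per\equiv0$, then $A(0)$ is
positive definite.
\end{itemize}
\end{theorem}

The condition $[h]\le\eta$ admits rough fields of small amplitude as
well as slowly varying fields of large amplitude. Part (d) contains the
estimate of \cite[Theorem 2]{EL}. The uniqueness radius in (a) does not
depend on $n$, whereas that of \cite[Theorem $2'$]{EL} is $O(\veps^3)$.
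The gradient term in (d) is an exchange-type energy, written in terms
of the field. E and Lu suggested that such a term might appear beyond
the leading order.

The interval $J$ cannot be enlarged. If the branch extends continuously
to an endpoint $s_*$, then (c) cannot hold for $h\equiv s_*$ uniformly
in $n$. Otherwise $u_{s_*}$ would be stable by
Proposition~\ref{prop:coercive}, and $J$ would not be maximal.

The next theorem concerns ground states. Here the field is only assumed
to be bounded.

\begin{theorem}\label{thm:ground}
Let $u$ be a cell solution for a constant field $s$. If $u$ is globally
stable, then for each $\Lambda$ there are $C,\gamma>0$ such that
\begin{equation}\label{eq:ground}
 \|u'-u\|_{H^2(B_1(x))}\le C\|h-s\|_{x,\gamma}
\end{equation}
for all $n$, all fields with $|h|\le\Lambda$, all ground states $u'$ of
$I^h_n$ and all $x$. Conversely, a positive cell solution with this
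property is globally stable.
\end{theorem}

Thus, for $h=H(\veps\,\cdot)$ with $H$ Lipschitz, every ground state is
within $O(\veps)$ of $u$ at the points where $h=s$, even if the field
passes through unstable values elsewhere.

\begin{coro}\label{coro:unique}
In Theorem~\ref{thm:local}, suppose that $u_s$ is globally stable for
each $s\in J'$. Then, after decreasing $\eta$, $u^h$ is the unique
ground state of $I^h_n$.
\end{coro}

The cell ground states of Proposition~\ref{prop:dense}(b) are unique,
hence continuous in $s$, so they lie on the branch of
Theorem~\ref{thm:branch}. The corollary therefore applies to every
sufficiently compressed crystal, for fields up to $t_0\ell^{-2}$, with
no further hypothesis.

For small fields it is enough to test constant fields, and no
uniqueness or growth condition has to be assumed.

\begin{theorem}\label{thm:iff}
Under Assumption A the following are equivalent.
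\begin{itemize}
\item[(i)] There is $s_0>0$ such that $u_s$ is a ground state of $I^s_n$
for all $n$ and all constants $|s|\le s_0$.
\item[(ii)] $u_\per$ is globally stable.
\item[(iii)] There is $h_0>0$ such that $u^h$ is the unique ground state
of $I^h_n$ for all $n$ and all fields with $|h|\le h_0$.
\end{itemize}
\end{theorem}

When these conditions fail, the energy still has a local continuum
limit.

\begin{theorem}\label{thm:energy}
For every crystal, the limit $e(s)=\lim_n|n\Gamma|^{-1}\min I^s_n$
exists and equals the infimum over $n$. For all fields with
$|h|\le\Lambda$,
\[
 \Bigl|\min I^h_n-\int e(h(x))\,dx\Bigr|
 \le C(\Lambda)\,n^3\bigl(n^{-1}+[h]^{1/2}\bigr).
\]
\end{theorem}

On $J$ we have $e\le E_\CB$, with equality at $s$ exactly when $u_s$ is
a ground state on all supercells. For the crystal of
Proposition~\ref{prop:counter}, $e(0)<E_\CB(0)$. That crystal satisfies
every hypothesis of \cite{EL}. Yet for all small smooth $H$ and large
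$n$, the energy of the solution constructed there exceeds the minimum
by at least $cn^3$.

\begin{remark}
Proposition~\ref{prop:counter} uses the fact that no sign condition is
imposed on $\rho_b$, here or in \cite{EL}. We do not know such an
example with $\rho_b\ge0$. The reduction to constant fields in
Theorem~\ref{thm:iff} uses spin symmetry and is proved only near $s=0$.
\end{remark}

\section{Two scale analysis}

In this section $h=H(\veps\,\cdot)$ is as in
Theorem~\ref{thm:local}(d), and repeated indices are summed. A
vanishing component of $\nu_s$ is discarded, so that all functions are
smooth.

\subsection{Approximate solution}

Introduce
\[
 S(u)=\int\partial_ju\cdot\sK\partial_ju+F(\nu_+)+F(\nu_-)
 +V(\rho-\rho_b)-hm .
\]
Its $L^2$ gradient is $2\cF(u,h)$, and $S(u)=I^h_n(\nu)$ at solutions.
Define
\[
 u^\app=u^\CB+v,\qquad
 v(x)=2\bigl(\cL_s^{-1}\sK\partial_j\dot u_s\bigr)(x)\Big|_{s=h(x)}
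 \partial_jh(x).
\]

\begin{prop}\label{prop:app}
We have $\|\cF(u^\app,h)\|_\infty=O(\veps^2)$ and
\[
 \veps^3S(u^\app)=\int_\Gamma\Bigl(E_\CB(H)
 +\veps^2\nabla H\cdot A(H)\nabla H\Bigr)+O(\veps^3).
\]
\end{prop}

\begin{proof}
With $s=h(x)$, the chain rule gives
\[
 \cF(u^\CB,h)=-2\sK\partial_j\dot u_s\,\partial_jh+O(\veps^2).
\]
The corrector $v$ cancels the first term, which proves the first claim.
The trapezoidal rule applied to $\frac d{dt}S(u^\CB+tv)$ then gives
\[
 S(u^\app)=S(u^\CB)-2\int\partial_jh\;\sK\partial_j\dot u_s\cdot v
 +O(n^3\veps^3).
\]
The integrand of $S(u^\CB)$ is that of the cell solution $u_s$, plus
\[
 2\,\partial_jh\;\dot u_s\cdot\sK\partial_ju_s
 +|\nabla h|^2\,\dot u_s\cdot\sK\dot u_s .
\]
If $g(y,z)$ is smooth and $\LL$-periodic in both variables, its Fourier
series shows that
\[
 \veps^3\int g(\veps x,x)\,dx
 =\frac1{|\Gamma|}\int_\Gamma\int_\Gamma g\,dz\,dy+O(\veps^3).
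\]
Apply this to each term. The term of order $\veps$ has the form
$\int_\Gamma B_j(H)\partial_jH$, which vanishes by periodicity. The
remaining terms give $E_\CB$ and \eqref{eq:A}.
\end{proof}

\subsection{Sign of the gradient term}\label{sec:sign}

Suppose $\nu_\per=(\varphi,\varphi)$, and let
$L=-\Delta+\frac12F''(\varphi)+V_\per$. Evaluating $Q$ on pairs
$(g,-g)$ shows that $L>0$. Hence $w=L^{-1}\varphi$ is positive, and
$\dot u_0=(w,-w,0)$. For $k\in\RR^3$,
\[
 4\int_\Gamma(k\cdot\nabla w)L^{-1}(k\cdot\nabla w)
 =\max_{g\in H^1_1}\int_\Gamma4(k\cdot\nabla w)\,wg-wg\,L(wg).
\]
Also $\int_\Gamma wg\,L(wg)=\int_\Gamma w^2|\nabla g|^2+w\varphi g^2$.
After an integration by parts, \eqref{eq:A} becomes
\[
 k\cdot A(0)k=\frac2{|\Gamma|}\min_{g\in H^1_1}
 \int_\Gamma w^2|k+\nabla g|^2+w\varphi g^2 ,
\]
which is positive for $k\ne0$.

\section{Proof of Theorem~\ref{thm:local}}

The linearized operator need not be close to any single periodic
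operator, so we freeze its coefficients locally.

\begin{lemma}\label{lem:linear}
There are $\delta_0,\eta,\gamma>0$ with the following property. Let $h$
be a field with values in $J'$ and $[h]\le\eta$. Let $\cM$ be a
measurable, symmetric, $n\LL$-periodic matrix function with
$|\cM-\cM(u^\CB,h)|\le\delta_0$. Then
$\cL=-\sK\Delta+\cM:H^2_n\to L^2_n$ is invertible, and
\[
 \sum_{|\alpha|\le2}\|\partial^\alpha v\|_{x,\gamma}
 \lesssim\|\cL v\|_{x,\gamma},\qquad
 \|v\|_{H^2_\unif}\lesssim\|\cL v\|_{L^2_\unif}.
\]
\end{lemma}

\begin{proof}
In this proof norms are taken over $\RR^3$. The operators $\cL_s^{-1}$,
$s\in J'$, are uniformly bounded on $L^2(\RR^3)$. For $\ell\ge1$ choose
a partition $\sum_j\chi_j^2=1$ with bounded overlap, with $\chi_j$
supported in $B_\ell(x_j)$ and
$|\nabla\chi_j|+|\nabla^2\chi_j|\lesssim\ell^{-1}$. On $B_\ell(x_j)$ the
coefficients of $\cL$ and $\cL_{h(x_j)}$ differ by
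$O(\delta_0+\ell\eta)$. For $v\in H^2(\RR^3)$, square the inequalities
$\|\chi_jv\|\lesssim\|\cL_{h(x_j)}(\chi_jv)\|$ and sum over $j$ to get
\[
 \|v\|\lesssim\|\cL v\|+(\delta_0+\ell\eta+\ell^{-1})\|v\|_{H^1}.
\]
We also have $\|v\|_{H^2}\lesssim\|\cL v\|+\|v\|$. Choosing $\ell$ large
and then $\delta_0,\eta$ small gives $\|v\|_{H^2}\lesssim\|\cL v\|$.

Apply this to $\exp(-\frac\gamma2\sqrt{1+|\cdot-x|^2})\,v$ with
$v\in H^2_n$. The commutator terms carry a factor $\gamma$ and are
absorbed when $\gamma$ is small. This proves the first estimate, which
implies the second. On $L^2_n$ the operator is self-adjoint with
compact resolvent, so injectivity gives invertibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(a) Let $\delta$ be small, and let $u,u'\in H^2_n$ be uniformly within
$\delta$ of $u^\CB$. The lemma applies to
$\int_0^1\cM(u'+t(u-u'),h)\,dt$ and gives
\begin{equation}\label{eq:lip}
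 \|u-u'\|_{H^2_\unif}\lesssim\|\cF(u,h)-\cF(u',h)\|_{L^2_\unif}.
\end{equation}
This proves uniqueness.

For existence, take $\zeta\in C_c^\infty$ with
$\sum_{R\in\LL}\zeta(\cdot-R)=1$, and put
$u^{(0)}=\sum_R\zeta(\cdot-R)\,u_{h(R)}$. For each $x$ we have
$\|u^{(0)}-u_{h(x)}\|_{H^2(B_1(x))}\lesssim[h]$. Therefore
\[
 \|u^{(0)}-u^\CB\|_\infty+\|\cF(u^{(0)},h)\|_{L^2_\unif}\lesssim[h].
\]
Let $\cL$ be the linearization at $u^{(0)}$, and give $H^2_n$ the norm
of $H^2_\unif$, which controls the supremum norm. On the ball of radius
$\varrho\le1$ about $u^{(0)}$, the map $u\mapsto u-\cL^{-1}\cF(u,h)$
has Lipschitz constant $O(\varrho^{2/3})$, and it moves the center by
$O([h])$. Fix $\varrho$ small and then $\eta$ small. The contraction
principle gives a zero $u^h$ with
$\|u^h-u^\CB\|_\infty\le C[h]\le\delta/2$.

A component that is positive on the branch is positive in $u^h$ if
$\delta$ is small. A component that vanishes on the branch vanishes in
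$u^h$, by uniqueness and the sign symmetry.

(b) Let $v=u^h-u_s$. Subtracting the equations gives
$|\cL_sv|\lesssim|h-s|+|v|^{5/3}$. Since $v$ is bounded and
$|v|\le\delta+C|h-s|$, we have
$|v|^{5/3}\lesssim\delta^{2/3}|v|+|h-s|$. Apply
Lemma~\ref{lem:linear} to $\cL_s$ and absorb the term containing
$\delta^{2/3}$.

(c) Fix $s\in J'$ and put $h_t=s+t(h-s)$ for $0\le t\le1$. By
\eqref{eq:lip}, $u^{h_t}$ is continuous in $t$. By \eqref{eq:eig} and
Lemma~\ref{lem:linear}, $|\lambda_n(u^{h_t},h_t)|\ge c$. This
eigenvalue is positive at $t=0$, so $\lambda_n(u^h,h)\ge c$. Combined
with $Q(\omega)\ge\|\nabla\omega\|^2-C\|\omega\|^2$, this gives
$Q(\omega)\ge c\|\omega\|_{H^1}^2$.

Write $\nu=\nu^h$ and $\nu'=\nu+\omega$, and set
$\tilde\omega=\omega+|\omega|^2\nu/(2\rho)$. Then
$2\nu\cdot\tilde\omega=\rho'-\rho$. So $\tilde\omega$ satisfies the
linear constraint, and the Coulomb terms in $Q(\tilde\omega)$ and
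\eqref{eq:rel} coincide. By Lemma~\ref{lem:apriori},
$\|\tilde\omega-\omega\|_{H^1}\lesssim\delta\|\omega\|_{H^1}$. Hence
\[
 I^h_n(\nu')-I^h_n(\nu)\ge Q(\tilde\omega)-C\delta^{2/3}\|\omega\|_{H^1}^2,
\]
which proves (c) for small $\delta$.

(d) By \eqref{eq:lip} and Proposition~\ref{prop:app},
$\|u^h-u^\app\|_{H^2_\unif}=O(\veps^2)$. Since $u^h$ is critical for
$S$, it follows that $S(u^h)-S(u^\app)=O(n^3\veps^4)$.
Proposition~\ref{prop:app} and Section~\ref{sec:sign} complete the
proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:ground}, \ref{thm:iff} and
\ref{thm:energy}}

\subsection{Gluing two states}

Let $u,u'$ be as in Lemma~\ref{lem:apriori}, possibly with different
periods and fields. Put
\[
 P=-\nabla V/4\pi,\qquad P'=-\nabla V'/4\pi,\qquad
 p=P'-P,\qquad\omega=\nu'-\nu .
\]
A \emph{slow cutoff} is a smooth $\chi:\RR^3\to[0,1]$ with
$|\nabla\chi|+|\nabla^2\chi|\le\kappa_0$. Using \eqref{eq:apriori}, we
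fix $\kappa_0>0$ so that $\kappa_0|p|\le\frac12\min(\rho,\rho')$.
Define $P_\chi=P+\chi p$, and define $\nu_\chi\ge0$ by
\[
 \nu_{\chi,\pm}^2=\bigl(\chi(\nu'_\pm)^2+(1-\chi)\nu_\pm^2\bigr)
 \Bigl(1+\frac{\nabla\chi\cdot p}{\chi\rho'+(1-\chi)\rho}\Bigr).
\]

\begin{lemma}\label{lem:glue}
The pair $(\nu_\chi,P_\chi)$ equals $(\nu,P)$ where $\chi=0$ and
$(\nu',P')$ where $\chi=1$. It is bounded in $W^{1,\infty}$, and
\[
 \dv P_\chi=\rho_\chi-\rho_b,\qquad
 |m_\chi-\chi m'-(1-\chi)m|\le|\nabla\chi||p| .
\]
If $u$ is a fixed cell solution, then also
\begin{equation}\label{eq:glue}
 |\nu_\chi-\nu|+|\nabla(\nu_\chi-\nu)|
 \lesssim|\omega|+|\nabla\omega|+|p|+|\nabla p| .
\end{equation}
\end{lemma}

\begin{proof}
The algebraic statements are immediate, since $\nabla\chi=0$ where
$\chi\in\{0,1\}$. A nonnegative function on $\RR^3$ with bounded
Hessian has a Lipschitz square root. Hence
$\tilde\nu_\pm=|(\sqrt\chi\,\nu'_\pm,\sqrt{1-\chi}\,\nu_\pm)|$ is bounded
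in $W^{1,\infty}$. The second factor in the definition lies in
$[\frac12,\frac32]$, so $\nu_\chi-\tilde\nu$ and its gradient are
$O(|p|+|\nabla p|)$.

It remains to prove \eqref{eq:glue} for $\tilde\nu$. If
$\nu_\pm\equiv0$, then $\tilde\nu_\pm=\sqrt\chi\,\omega_\pm$. Otherwise
$\nu_\pm\ge c$. Where $|\omega|<c/2$, the difference
$\tilde\nu_\pm-\nu_\pm$ is a smooth function of
$(\chi,\nu_\pm,\omega_\pm)$ that vanishes at $\omega_\pm=0$. Where
$|\omega|\ge c/2$, the $W^{1,\infty}$ bound suffices.
\end{proof}

If a glued pair is periodic, the divergence identity shows that
$\nu_\chi$ is admissible, and \eqref{eq:dual} bounds its Coulomb energy.

\subsection{Sufficiency in Theorem~\ref{thm:ground}}

Let $u$ be globally stable and let $u'$ be a ground state of $I^h_n$.
Consider periodic pairs $(\hat\omega,\hat p)$ for which
$\hat\nu=\nu+\hat\omega$ is admissible and $\dv\hat p=\hat\rho-\rho$.
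Put
\[
 X(\hat\omega,\hat p)=G_+(\hat\omega_+)+G_-(\hat\omega_-)+2\pi\|\hat p\|^2 .
\]
Then $X(\hat\omega,\hat p)\ge I^s_n(\hat\nu)-I^s_n(\nu)$, with equality
for $(\omega,p)$. By \eqref{eq:global} and \eqref{eq:garding},
\begin{equation}\label{eq:X}
 X(\hat\omega,\hat p)\ge c\bigl(\|\hat\omega\|_{H^1}^2+\|\hat p\|^2\bigr).
\end{equation}

Fix $x$ and let $U_t=\{y:\dist(y,x+n\LL)<t\}$, regarded as a subset of
the torus. Put
\[
 d=|\omega|^2+|\nabla\omega|^2+|p|^2,\qquad\Psi(t)=\int_{U_t}d .
\]
Mollifying an indicator function at a fixed large scale gives a
constant $R$ with the following property. For every $t\ge2$ there is a
periodic slow cutoff $\chi$ equal to $1$ on $U_{t+1}$ and to $0$ outside
$U_{t+R-1}$. We split the ground state into an inner and an outer part:
\[
 X_{\rm in}=X(\nu_\chi-\nu,\chi p),\qquad
 X_{\rm out}=X(\nu_{1-\chi}-\nu,(1-\chi)p).
\]
Outside $\Sigma=\{0<\chi<1\}$, one of these two pairs is $(\omega,p)$
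and the other is zero. On $\Sigma$ all three integrands are
$O(d+|\nabla p|^2)$ by \eqref{eq:glue}. Since $p$ is a gradient and
$|\dv p|\lesssim|\omega|$, the interior elliptic estimate gives
$\int_\Sigma|\nabla p|^2\lesssim\Psi(t+R)-\Psi(t)$. Thus
\begin{equation}\label{eq:split}
 X_{\rm in}+X_{\rm out}\le X(\omega,p)+C\bigl(\Psi(t+R)-\Psi(t)\bigr).
\end{equation}
Minimality gives $I^h_n(\nu')\le I^h_n(\nu_{1-\chi})$, and so
\begin{equation}\label{eq:min}
 X(\omega,p)-X_{\rm out}\le\int(h-s)(m'-m_{1-\chi})
 \lesssim\int_{U_{t+R}}|h-s|\,d^{1/2}.
\end{equation}
By \eqref{eq:X}, $X_{\rm in}\ge c\Psi(t)$. Combining this with
\eqref{eq:split}, \eqref{eq:min} and Young's inequality, we obtain
\[
 \Psi(t)\le C_1\bigl(\Psi(t+R)-\Psi(t)\bigr)+C_1\int_{B_{t+R}(x)}|h-s|^2 .
\]
Define $\gamma$ by $e^{-\gamma R}=C_1/(1+C_1)$. Then
\[
 \Psi(t)\le e^{-\gamma R}\Psi(t+R)+\int_{B_{t+R}(x)}|h-s|^2 .
\]
For fixed $n$ the function $\Psi$ is bounded, so iteration gives
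\begin{equation}\label{eq:d}
 \int_{B_2(x)}d\lesssim\Psi(2)
 \le\sum_{j\ge0}e^{-\gamma Rj}\int_{B_{2+(j+1)R}(x)}|h-s|^2
 \lesssim\|h-s\|_{x,\gamma}^2 .
\end{equation}

This controls the gradient of $W=V'-V$. To control $W$ itself, subtract
the equations:
\[
 -\Delta\omega_\pm+W\nu_\pm=O(|\omega|+|h-s|),\qquad\Delta W=O(|\omega|).
\]
Test the first pair with $\zeta\nu_\pm$, where $\zeta\ge0$ is a fixed
bump function in $B_2(x)$, and add. By \eqref{eq:d},
$|\int_{B_2(x)}\zeta\rho W|\lesssim\|h-s\|_{x,\gamma}$. Since
$\rho\ge c$, Poincar\'e's inequality gives the same bound for
$\|W\|_{L^2(B_2(x))}$. The interior $H^2$ estimate now yields
\eqref{eq:ground}. \qed

\begin{proof}[Proof of Corollary~\ref{coro:unique}]
We have $|h(y)-s|\le|h(x)-s|+(1+|x-y|)[h]$. So for each $s\in J'$,
\eqref{eq:ground} shows that every ground state satisfies
\[
 |u'(x)-u^\CB(x)|\le C_s\bigl(|h(x)-s|+[h]\bigr).
\]
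Cover $J'$ by finitely many intervals with centers $s$ and radii
$\delta/(2C_s)$. For small $\eta$ we get
$\|u'-u^\CB\|_\infty\le\delta$, and hence $u'=u^h$.
\end{proof}

\subsection{Spin density controls charge density}

Let $u$ be a positive cell solution for $s$. The function
$\theta(t)=\sqrt{1+t^2}-1$ satisfies $0\le\theta''\le1$ and
$|\theta'(t)|\le\min(1,|t|)$. For admissible $\nu'=\nu+\omega$, the
quantity
\[
 \Theta(\nu')=\sum_\pm\int\theta\bigl((\nu'_\pm)^2-\nu_\pm^2\bigr)
\]
is bounded above and below by constant multiples of
$\cN:=\|\omega\|^2$.

For $0<\lambda\le1$, call an admissible minimizer of
$I^s_n-\lambda\Theta$ a \emph{$\lambda$-minimizer}. To prove global
stability, it suffices to find one $\lambda$ such that $\nu$ is a
$\lambda$-minimizer for every $n$. A $\lambda$-minimizer $\nu'$ exists
by the direct method. It solves \eqref{eq:EL} with
$h_\pm=\pm s+\lambda\theta'((\nu'_\pm)^2-\nu_\pm^2)$, so it obeys
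\eqref{eq:apriori}. Comparison with $\nu$ and \eqref{eq:garding} give
\begin{equation}\label{eq:pen}
 I^s_n(\nu')-I^s_n(\nu)\le C\lambda\cN,\qquad\|\nabla\omega\|^2\le C\cN .
\end{equation}

\begin{lemma}\label{lem:spin}
Suppose $u$ is a ground state of $I^s_n$ for all $n$. There is
$\alpha>0$, independent of $n$, with the following property. If
$\lambda\le\alpha$ and a $\lambda$-minimizer satisfies
$\|m'-m\|^2\le\alpha\cN$, then $\nu'=\nu$.
\end{lemma}

\begin{proof}
We first remove the region where $m'-m$ is large. Fix a small
$\kappa_1\le\kappa_0$. Choose a periodic cutoff $\chi$ with
$|\nabla\chi|+|\nabla^2\chi|\le\kappa_1$ that vanishes on
$\{|m'-m|>\kappa_1\}$ and equals $1$ beyond a fixed distance from that
set. The function $m'-m$ is uniformly Lipschitz. So each $x$ with
$\chi(x)<1$ satisfies $\int_{B_C(x)}|m'-m|^2\ge c$, and integration in
$x$ gives $|\{\chi<1\}\cap n\Gamma|\lesssim\alpha\cN$.

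Put $\sigma=\rho_\chi-\rho$ and $\mu=m_\chi-m$. By
Lemma~\ref{lem:glue} and \eqref{eq:pen},
\[
 I^s_n(\nu_\chi)-I^s_n(\nu)\lesssim\alpha\cN,\qquad
 \|\mu\|^2\lesssim\alpha\cN,\qquad\|\nabla\sigma\|^2\lesssim\cN .
\]
Moreover $|\mu|\le\kappa_1(1+\|p\|_\infty)\le\min\nu_\pm^2$ if
$\kappa_1$ was chosen small enough.

Let $\tau=\frac12(1-\Delta)^{-1}\mu$. Then
$|\tau|\le\frac12\min\nu_\pm^2$ and
$\|\tau\|_{H^1}^2\lesssim\alpha\cN$. Consider the two states
\[
 \Bigl(\nu_{\chi,+},\sqrt{\nu_-^2-\tau}\Bigr),\qquad
 \Bigl(\sqrt{\nu_+^2+\tau},\,\nu_{\chi,-}\Bigr).
\]
Their total densities are $\rho+\frac12\sigma-\Delta\tau$ and
$\rho+\frac12\sigma+\Delta\tau$. So they are admissible, and their
energies are at least $I^s_n(\nu)$. In \eqref{eq:rel} their Coulomb
terms add up to $\frac14D(\sigma)+4\pi\|\nabla\tau\|^2$, whereas that of
$\nu_\chi$ is $\frac12D(\sigma)$. Adding the two identities gives
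\[
 0\le I^s_n(\nu_\chi)-I^s_n(\nu)-\tfrac14D(\sigma)+C\|\tau\|_{H^1}^2 .
\]
Hence $D(\sigma)\lesssim\alpha\cN$, and
$\|\sigma\|^2\lesssim D(\sigma)^{1/2}\|\nabla\sigma\|
\lesssim\sqrt\alpha\,\cN$. Since $u$ is positive,
\[
 \cN\lesssim\|\sigma\|^2+\|\mu\|^2+|\{\chi<1\}\cap n\Gamma|
 \lesssim\sqrt\alpha\,\cN .
\]
For small $\alpha$ this forces $\cN=0$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:ground}]
Squaring \eqref{eq:ground} and integrating in $x$ gives
$\|\nu'-\nu\|\lesssim\|h-s\|$ for all ground states with $|h-s|\le1$.

For $0<\lambda_0\le1$ let $\nu'$ minimize
$I^s_n(\nu')-\lambda_0\int\theta(m'-m)$. Since $\theta$ is convex,
$\nu'$ is a ground state for the field $h=s+\lambda_0\theta'(m'-m)$.
Hence
\[
 \|\nu'-\nu\|\lesssim\lambda_0\|m'-m\|\lesssim\lambda_0\|\nu'-\nu\|.
\]
For a fixed small $\lambda_0$ this gives $\nu'=\nu$. Thus every
admissible $\nu'$ satisfies
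\[
 I^s_n(\nu')-I^s_n(\nu)\ge\lambda_0\int\theta(m'-m).
\]
In particular $u$ is a ground state for all $n$. For a
$\lambda$-minimizer, this inequality together with \eqref{eq:apriori}
and \eqref{eq:pen} gives $\|m'-m\|^2\lesssim\lambda\cN$.
Lemma~\ref{lem:spin} applies for small $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iff}}

Assume (ii). By \eqref{eq:ground} with $s=0$, every ground state is
uniformly within $Ch_0$ of $u_\per$, and hence of $u^\CB$. For small
$h_0$, Theorem~\ref{thm:local}(a) gives (iii). Clearly (iii) implies
(i). We now assume (i) and prove (ii).

\emph{Step 1: the reference state is unpolarized.} Replacing
$(\nu_+,\nu_-)$ by its pointwise maximum and minimum preserves
admissibility and $I^0_n$, and replaces $m$ by $|m|$. Apply this to
$\nu_0=\nu_\per$, in both orders. By (i),
\[
 I^s_1(\nu_s)\le I^0_1(\nu_0)-|s|\int_\Gamma|m_0| .
\]
The left side is differentiable at $s=0$, so $m_0\equiv0$. Thus
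$\nu_0=(\varphi,\varphi)$ with $\varphi>0$. By uniqueness of the
branch, exchanging the spins maps $u_s$ to $u_{-s}$. In particular
$\rho_s$ is even in $s$.

The same rearrangement now preserves $\Theta$. So we may choose a
$\lambda$-minimizer $\nu'=\nu_0+\omega$ of $I^0_n-\lambda\Theta$ with
$m'\ge0$.

\emph{Step 2: transport of $\nu'$ along the branch.} For
$t\in[0,\infty)^2\setminus\{0\}$ put
\[
 T_\pm(x,s,t)=t_\pm\nu_{s,\pm}
 \Bigl(\frac{|t|^2+\rho_s-\rho_0}
 {t_+^2\nu_{s,+}^2+t_-^2\nu_{s,-}^2}\Bigr)^{1/2}.
\]
By \eqref{eq:apriori}, the values of $\nu'$ and $\nu_0$ lie in a fixed
compact convex set not containing $0$. On this set $T$ is smooth for
$|s|\le s_1$, where $s_1\le s_0$ is independent of $n$ and $\lambda$.
Also
\[
 T(x,0,t)=t,\qquad T(x,s,\nu_0(x))=\nu_s(x),\qquad
 |T|^2=|t|^2+\rho_s-\rho_0 .
\]
Hence $\hat\nu_s=T(\cdot,s,\nu')$ is admissible and
$\hat\rho_s-\rho_s=\rho'-\rho_0$. The difference
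$\omega_s=\hat\nu_s-\nu_s$ is a smooth matrix function of $(x,s,\nu')$
applied to $\omega$. Therefore, for $j\le2$,
\begin{equation}\label{eq:transport}
 |\partial_s^j\omega_s|\lesssim|\omega|,\qquad
 |\partial_s^j\nabla\omega_s|\lesssim|\omega|+|\nabla\omega| .
\end{equation}

\emph{Step 3: the energy along the transport.} Let
$Y(s)=I^s_n(\hat\nu_s)-I^s_n(\nu_s)$. Then $Y\ge0$ by (i), and
$Y(0)\le C\lambda\cN$ by \eqref{eq:pen}.

We claim that $|Y''|\lesssim\cN$. Write $Y$ in the form \eqref{eq:rel}.
The Coulomb term does not depend on $s$. The quadratic terms are handled
by \eqref{eq:transport} and \eqref{eq:pen}. Where $|\omega|$ is below a
small constant, the Taylor remainder of $F$ is $\omega_{s,\pm}^2$ times
a smooth function, so its second derivative in $s$ is $O(|\omega|^2)$.
Elsewhere that derivative is bounded because $F\in C^2$ and
$\nu_{s,\pm}\ge c$, so it is again $O(|\omega|^2)$. This proves the
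claim.

Since $m_0=0$, the derivative of $I^s_n(\nu_s)$ vanishes at $s=0$. The
function $s\mapsto(I^0_n-\lambda\Theta)(\hat\nu_s)$ has a minimum there.
Moreover
$g:=\partial_s\hat\nu_{s,+}^2|_{s=0}=-\partial_s\hat\nu_{s,-}^2|_{s=0}$,
because $\rho_s$ is even, and $g$ is bounded. Consequently
\begin{align*}
 Y'(0)&=-\int m'+\lambda\int\Bigl(\theta'\bigl((\nu'_+)^2-\varphi^2\bigr)
 -\theta'\bigl((\nu'_-)^2-\varphi^2\bigr)\Bigr)g\\
 &\le-(1-C\lambda)\int m' .
\end{align*}
For small $\lambda$, Taylor's formula at $s=\sqrt\lambda$ gives
\[
 0\le Y(\sqrt\lambda)\le C\lambda\cN-\tfrac12\sqrt\lambda\int m' .
\]
Thus $\|m'\|^2\lesssim\int m'\lesssim\sqrt\lambda\,\cN$. By
Lemma~\ref{lem:spin}, $\nu'=\nu_0$ for a small $\lambda$ independent of
$n$. This proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:energy}}

Write
\[
 \mathcal E(u,h)=|\nabla\nu|^2+F(\nu_+)+F(\nu_-)+2\pi|P|^2-hm .
\]
Let $u$ be a ground state of $I^h_n$ and $u'$ a ground state of
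$I^s_\ell$, where $\ell\le n$ and $|s|\le\Lambda$. For $R\in\LL$ let
$K=R+\ell\Gamma$. Choose a slow cutoff supported in the interior of $K$
and equal to $1$ on $K$ except on a set of measure $O(\ell^2)$.

Gluing $u'$ into $u$ on $K$ and repeating $n\LL$-periodically gives a
competitor for $I^h_n$. Gluing $u$ into $u'$ on $K$ and repeating
$\ell\LL$-periodically gives a competitor for $I^s_\ell$. All energy
densities are bounded by Lemma~\ref{lem:glue}. So the two minimality
properties give
\begin{equation}\label{eq:block}
 \Bigl|\int_K\mathcal E(u,h)-\min I^s_\ell\Bigr|
 \lesssim\ell^2+\int_K|h-s| .
\end{equation}
As $R$ ranges over $\LL/n\LL$, the blocks $K$ cover the torus exactly
$\ell^3$ times.

Taking $h\equiv s$ and summing over $R$ gives
\[
 \bigl|n^{-3}\min I^s_n-\ell^{-3}\min I^s_\ell\bigr|\lesssim\ell^{-1}
 \qquad(n\ge\ell).
\]
Hence $e(s)$ exists and $\min I^s_\ell=|\ell\Gamma|e(s)+O(\ell^2)$.
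Periodic extension shows that the limit is the infimum. The function $e$
is Lipschitz because $|m|\le\rho$.

For general $h$, use \eqref{eq:block} with $s=h(R)$ and sum over $R$:
\[
 \Bigl|\min I^h_n-\int e(h)\Bigr|\lesssim n^3\bigl(\ell^{-1}+\ell[h]\bigr).
\]
The choice $\ell=\min(n,\lceil[h]^{-1/2}\rceil)$ finishes the proof.
\qed

\end{document}
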